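\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Tight round bounds for Luby's algorithm\\ on worst-case and hyperbolic random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luby's algorithm is the standard randomized method for finding a maximal independent set in a network. In each round, the vertices draw random labels, and the local minima join the set and are deleted together with their neighbors. It has been known since the 1980s that $O(\log n)$ rounds suffice on $n$ vertices, but the analysis behind this bound is blind to the degrees. In this paper we determine the worst-case number of rounds, up to absolute constants, for every maximum degree $3\le\Delta\le n$. It is
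\[
\min\Big\{\sqrt{\Delta\log n},\ \frac{\log n}{\log(2+\log n/\log\Delta)}\Big\}.
\]
In particular, the unmodified algorithm is sublogarithmic in the worst case exactly when $\Delta=n^{o(1)}$. The main upper bound sorts the vertices into degree scales and shows that short walks at the locally dominant scale are almost always hit. Finally, we prove that the algorithm takes $\Theta(\log n/\log\log n)$ rounds on hyperbolic random graphs, which answers a question of Maus, Ruff, Simons and Skretas.
\end{abstract}

\section{Introduction}

Finding a maximal independent set (MIS) is a basic problem of parallel and distributed computing. Its classical solution is due to Luby \cite{Luby} and to Alon, Babai and Itai \cite{ABI}. We study the random-priority version of Luby's algorithm, in which the remaining vertices draw fresh labels in every round and the local minima join the independent set. In expectation a round deletes at least half of the edges \cite{MRSZ}, so the algorithm ends within $O(\log n)$ rounds. Khoury and Schild \cite{KS} recently announced that every distributed algorithm needs $\Omega(\log n/\log\log n)$ rounds on some graphs, so that as a function of $n$ alone there is little room for improvement.

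The edge-counting argument gives the same bound for a cubic graph as for a dense one. Ghaffari \cite{Gha} remarked that it was the only known route to the $O(\log n)$ bound. He bounded the time until a given vertex is decided, with failure probability $\varepsilon$, in terms of the maximum degree $\Delta$. These bounds contain a term $\log(1/\varepsilon)$, and so give nothing below $\log n$ for the whole graph. The obstacle is that a vertex can be shielded by neighbors of larger degree, which can in turn be shielded by their own neighbors.

For this reason, sublogarithmic bounds have mostly been obtained by changing the algorithm, as for trees in \cite{LW} and for graphs of small degree in \cite{BEPS,Gha}. The variant that keeps one random order throughout has a tight $\Theta(\log n)$ analysis in terms of $n$ \cite{FN}. For Luby's algorithm itself, we are not aware of an earlier $o(\log n)$ bound that covers even all graphs of bounded degree.

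The running time was also unknown on models of real networks. Hyperbolic random graphs \cite{KPKVB} combine power-law degrees with strong clustering. Maus, Ruff, Simons and Skretas \cite{MRSS} showed that an MIS of such a graph can be computed in $\tilde O(\log^{5/3}\log n)$ rounds, and that $\Omega(\log\log n/\log\log\log n)$ rounds are necessary. They proved that a constant number of Luby rounds leaves large components, and asked how Luby's algorithm performs on these graphs.

In this paper we settle both questions up to constant factors. We find the worst-case number of rounds for all $n$ and all $\Delta\ge3$. To handle the shielding, we replace the number of edges by a potential that counts short walks, weighted by their degree scale. This potential shrinks by an arbitrarily large constant factor in every round, at the price of a larger initial value. We then show that hyperbolic random graphs need $\Theta(\log n/\log\log n)$ rounds.

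Thus on hyperbolic random graphs Luby's algorithm is faster than in the worst case, but exponentially slower than the best known algorithm. The matching lower bound comes from rare groups of vertices with polylogarithmic degrees and finely tuned distances.

\subsection{Notation}
Graphs are finite and simple. We write $N(v)$, $N[v]=N(v)\cup\{v\}$ and $d(v)$ for the neighborhood, closed neighborhood and degree of $v$, and $N[S]=\bigcup_{v\in S}N[v]$. Logarithms without a base are natural. The letters $c$ and $C$ denote positive constants that may change from line to line. They are absolute, except that for hyperbolic random graphs they may depend on the parameters of the model. An event holds with high probability (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\subsection{Model}
One \emph{round} of Luby's algorithm on a graph $G$ is as follows. The vertices draw independent labels, uniform on $[0,1]$. Let $I$ be the set of \emph{local minima}, that is, of vertices whose label is smaller than the labels of all their neighbors. The vertices of $I$ join the independent set, and the graph is replaced by $G'=G-N[I]$. We put $G_0=G$ and $G_{t+1}=(G_t)'$, with new labels in every round.

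For the \emph{hyperbolic random graph}, fix $\alpha\in(1/2,1)$ and $C_0\in\mathbb R$, and let $L=2\log n+C_0$. The vertices form a Poisson process on a disk of radius $L$ in the hyperbolic plane, with intensity
\[
n\,\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha L)-1}\,\mathrm dr\,\frac{\mathrm d\theta}{2\pi}
\]
in polar coordinates. Two vertices are adjacent if their distance is at most $L$. The degrees follow a power law with exponent $2\alpha+1\in(2,3)$.

\subsection{Round counting}
Our object of study is the number of rounds
\[
T(G)=\min\{t: G_t\text{ has no vertices}\}.
\]
Every round deletes a vertex from each component, so $T(G)$ is at most the number of vertices. On a long cycle a constant fraction of the edges survives the first round. Hence a better one-round estimate for the number of edges cannot lead to a bound $o(\log n)$. We instead prove that the tail of $T(G)$ decays faster than exponentially, and construct graphs that match this decay.

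\subsection{Organization of the paper}
Section~\ref{sec:results} contains the results and a discussion. In Section~\ref{sec:generic} we prove the upper bounds that hold for all graphs. Section~\ref{sec:specific} constructs the slow graphs and treats hyperbolic random graphs.

\section{Results}\label{sec:results}

\subsection{Tail bounds}
Our first result is the main estimate of the paper. It trades a polynomial factor in $\Delta$ for an arbitrarily fast exponential decay.

\begin{theorem}\label{thm:tail}
There is an absolute constant $R_0$ with the following property. If $G$ has at most $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$, then for all integers $R\ge R_0$ and $t\ge0$,
\[
\Prob(T(G)>t+1)\le n\,\Delta^{64^R}\,(3/4)^{Rt}.
\]
\end{theorem}

When $t$ is much larger than $\Delta$, the tail becomes Gaussian.

\begin{proposition}\label{prop:small}
For $G$ as in Theorem~\ref{thm:tail} and every integer $t\ge1$,
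\[
\Prob(T(G)>2t)\le n\,\Delta^{2t}\,2^{-t^2/\Delta}.
\]
\end{proposition}

\subsection{Worst-case number of rounds}
Together, the two tail bounds give the correct order for all degrees. Define
\[
f(n,\Delta)=\min\Big\{\sqrt{\Delta\log n},\ \frac{\log n}{\log(2+\log n/\log\Delta)}\Big\}.
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,n_0>0$ such that the following holds for all $n\ge n_0$ and $3\le\Delta\le n$.
\begin{enumerate}
\item[(i)] Every graph $G$ with at most $n$ vertices and maximum degree at most $\Delta$ satisfies
\[
\Prob\big(T(G)>Cf(n,\Delta)\big)\le 1/n.
\]
\item[(ii)] Some graph $G$ with $n$ vertices and maximum degree at most $\Delta$ satisfies
\[
\Prob\big(T(G)<cf(n,\Delta)\big)\le \exp(-n^{1/6}).
\]
\end{enumerate}
\end{theorem}

Since $T(G)\le n$, the worst-case expected number of rounds is also $\Theta(f(n,\Delta))$. It is $\Theta(\sqrt{\log n})$ for every fixed $\Delta\ge3$. It is $\Theta(\log n/\log\log n)$ throughout the range
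\[
\frac{\log n}{(\log\log n)^2}\le\Delta\le\exp\big((\log n)^{1-\delta}\big),
\]
for any fixed $\delta\in(0,1)$. It is $o(\log n)$ if and only if $\Delta=n^{o(1)}$.

The graphs in part (ii) are disjoint unions of the following ones.

\begin{proposition}\label{prop:slow}
\leavevmode
\begin{enumerate}
\item[(i)] For all integers $m,t\ge1$ there is a graph $F$ with at most $4m2^{t/m}$ vertices such that $\Prob(T(F)\ge t)\ge(4m)^{-2t}$.
\item[(ii)] For every integer $k\ge1$ and every power of two $m$, there is a graph $F$ with at most $5mk$ vertices and maximum degree at most $3k$ such that
\[
\Prob(T(F)\ge mk)\ge\exp\big(-Cmk(m+\log k)\big).
\]
\end{enumerate}
\end{proposition}

\subsection{Results on hyperbolic random graphs}
A hyperbolic random graph has maximum degree $n^{1/(2\alpha)+o(1)}$, so Theorem~\ref{thm:main} alone only gives $O(\log n)$. The geometry lets us remove the hubs separately.

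\begin{theorem}\label{thm:hrg}
Let $G$ be the hyperbolic random graph with $\alpha\in(1/2,1)$, and let $\mathcal C$ be its largest component. Then w.h.p., over both the graph and the labels,
\[
c\,\frac{\log n}{\log\log n}\le T(\mathcal C)\le T(G)\le C\,\frac{\log n}{\log\log n}.
\]
\end{theorem}

\subsection{Discussion}

\paragraph*{The algorithm and the problem}
Our results concern one algorithm and do not change the known complexity of the MIS problem. Ghaffari's algorithm \cite{Gha} takes $O(\log\Delta)+2^{O(\sqrt{\log\log n})}$ rounds. Theorem~\ref{thm:main}(ii) shows that no analysis can bring Luby's algorithm to this speed when the degrees are small. For the same reason, our lower bounds for small degrees and for hyperbolic random graphs cannot follow from lower bounds that hold for all algorithms.

\paragraph*{Other versions of the algorithm}
In the other common version of Luby's algorithm, a vertex becomes a candidate with probability $1/(2d(v))$. An isolated edge then survives each round with probability $1/4$, so a perfect matching already takes $\Omega(\log n)$ rounds. The gain in Theorem~\ref{thm:main} is specific to random priorities, which always make progress in every component.

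\paragraph*{Leading constants}
We have not optimized the constants, and we do not treat $\Delta=2$. It would be interesting to know whether $T(G)\log\log n/\log n$ converges in probability for hyperbolic random graphs, and how the limit depends on $\alpha$.

\section{Proofs for generic graphs}\label{sec:generic}

We first prove Theorem~\ref{thm:tail}, then Proposition~\ref{prop:small}, and combine them into Theorem~\ref{thm:main}(i). We call a vertex \emph{smallest} in a set if it has the smallest label there. The following consequence of exchangeability is used throughout.
\begin{quote}
\emph{Symmetry.} The relative order of the labels on a set $U$ is uniform. It is independent of every event that is invariant under permutations of the labels within $U$.
\end{quote}

\subsection{Proof for large degrees}

Fix an integer $R\ge2$ and a graph $G$. The \emph{level} of a non-isolated vertex $v$ is $\ell(v)=\lceil\log_2d(v)\rceil$. For the moment fix $v$ and put $D=2^{\ell(v)}$, so that $D/2<d(v)\le D$. Call a vertex \emph{low} if its degree is at most $D$. Give a walk with $r$ edges the weight $D^{-r}$.

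For $0\le r\le R$, let $q_r(x)$ be the total weight of the walks with $r$ edges from $v$ to $x$ that use only low vertices. Then $q_0(v)=1$ and $\sum_xq_r(x)\le1$. Define
\[
\psi(v)=\sum_{r=0}^{R-1}\sum_xq_r(x)\in[1,R],
\qquad
\Lambda(v)=\sum_{r=0}^{R-1}\sum_{x\in N[I]}q_r(x).
\]
Thus $\psi(v)$ measures the surroundings of $v$ at its own degree scale, and $\Lambda(v)$ is the weight of the walks whose endpoint is deleted in the next round. Finally, let $b(v)$ be the total weight of the walks from $v$ with between $1$ and $R$ edges whose last vertex is not low and whose other vertices are all low.

We will show that if $b(v)$ is small, then $\Lambda(v)$ is very unlikely to be tiny. One way to find a deleted vertex is to follow decreasing labels. Let $v_0=v$. As long as $v_i\notin I$, let $v_{i+1}$ be the smallest vertex of $N[v_i]$. This \emph{descent path} stops at a vertex $v_\sigma\in I$.

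\begin{lemma}\label{lem:descent}
Let $v=x_0,x_1,\dots,x_r$ be a walk with $r\ge1$. Let $E$ be the event that $\sigma\ge r$ and $v_i=x_i$ for all $i\le r$. Then $\Prob(E)\le(2/D)^r$. If $\Prob(E)>0$ and $x_r$ is low, then $\Prob(\sigma>r\mid E)\le2/3$.
\end{lemma}

\begin{proof}
Put $U_i=N[x_0]\cup\dots\cup N[x_{i-1}]$, so that $|U_i|>D/2$ for $i\ge1$. On $E$, the vertex $x_i$ is smallest in $U_i$ for each $1\le i\le r$, and the labels decrease strictly along the walk. So we may assume that $x_j\notin U_i$ for $j>i$, as otherwise $\Prob(E)=0$. By symmetry, the event that $x_i$ is smallest in $U_i$ is then independent of the intersection of the corresponding events for $j>i$. Hence $\Prob(E)\le\prod_{i=1}^r|U_i|^{-1}\le(2/D)^r$.

The event $E$ depends only on the relative order on $U_r$. On $E$, the path continues exactly when the smallest vertex of $U_{r+1}=U_r\cup N[x_r]$ lies outside $U_r$. By symmetry this has conditional probability $|U_{r+1}\setminus U_r|/|U_{r+1}|$. If $x_r$ is low, this is at most $D/(D+D/2)=2/3$.
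\end{proof}

\begin{lemma}\label{lem:loss}
For every non-isolated vertex $v$,
\[
\Prob\big(\Lambda(v)<16^{-R}\big)\le12\,(2/3)^R+2^Rb(v).
\]
\end{lemma}

\begin{proof}
Write $\varepsilon=16^{-R}$. For $1\le r\le R$ and a low vertex $u$, put
\[
a_r(u)=\sum_{x\in N(u)}q_{r-1}(x)=Dq_r(u).
\]
If $u\in I$, then $\Lambda(v)\ge a_r(u)$. Let $B_r$ be the set of low vertices with $a_r(u)<\varepsilon$, and let $m_r=\sum_{u\in B_r}q_r(u)$. We distinguish two cases.

\smallskip
\emph{Case 1: $m_r\le4^{-R}$ for all $r$.} In this case one local minimum suffices. If $\sigma=0$, then $\Lambda(v)\ge1$. Otherwise $\Lambda(v)\ge a_\sigma(v_\sigma)\ge\varepsilon$, unless one of the following events occurs. Their probabilities are bounded by Lemma~\ref{lem:descent}.
\begin{itemize}
\item The descent path meets a vertex that is not low within its first $R$ steps. This has probability at most $2^Rb(v)$.
\item We have $\sigma>R$, and $v_1,\dots,v_R$ are low. This has probability at most $(2/3)^R$.
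\item We have $1\le\sigma\le R$, all vertices of the path are low, and $v_\sigma\in B_\sigma$. This has probability at most $\sum_{r=1}^R2^rm_r\le2\cdot2^{-R}$.
\end{itemize}
The sum of these bounds is at most $3(2/3)^R+2^Rb(v)$.

\smallskip
\emph{Case 2: $m_r>4^{-R}$ for some $r$.} In this case many local minima contribute. Fix such an $r$, and call a vertex \emph{marked} if its label is at most $p=2^{-R}/D$. Let
\[
X=\sum_{u\in B_r}\sum_{x\in N(u)}q_{r-1}(x)\,\mathbf 1\{u\text{ is marked}\}
 =\sum_{u\in B_r}a_r(u)\,\mathbf 1\{u\text{ is marked}\}.
\]
Then $\mu=\E X=2^{-R}m_r>8^{-R}$, and $\operatorname{Var}X\le\varepsilon\mu$. Let $Y$ be the part of the double sum that comes from pairs $(u,x)$ for which $(N(u)\cup N(x))\setminus\{u\}$ also contains a marked vertex. In every nonzero term both $u$ and $x$ are low. Hence $\E Y\le2Dp\,\mu=2\cdot2^{-R}\mu$.

Consider a pair $(u,x)$ that is counted in $X$ but not in $Y$. The vertex $u$ is marked and has no marked neighbor, so $u\in I$ and $x\in N[I]$. Moreover, $u$ is the only marked neighbor of $x$, so $x$ occurs in only one such pair. It follows that $\Lambda(v)\ge X-Y$. By the inequalities of Chebyshev and Markov,
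\[
\Prob(X-Y<\mu/4)\le\Prob(X<\mu/2)+\Prob(Y>\mu/4)\le\frac{4\varepsilon}{\mu}+8\cdot2^{-R}\le12\cdot2^{-R}.
\]
Since $\mu/4\ge\varepsilon$ for $R\ge2$, this proves the lemma.
\end{proof}

We now define the potential. Put $K=32^R$ and
\[
h(v)=2R\,\ell(v)+\psi(v),\qquad \Phi(G)=\sum_{v:\,d(v)\ge1}e^{Kh(v)}.
\]
Lemma~\ref{lem:loss} is useless when $b(v)$ is large. The next lemma shows that such vertices can be charged to vertices of a higher level.

\begin{lemma}\label{lem:charge}
We have $\displaystyle\sum_{v:\,d(v)\ge1}e^{2KR\ell(v)}\,b(v)\le4R\,e^{-2KR}\,\Phi(G)$.
\end{lemma}

\begin{proof}
A walk counted in $b(v)$ ends at a vertex $u$ with $\ell(u)>\ell(v)$. Fix $u$, a level $\ell<\ell(u)$ and a length $r\le R$. Reading the walks backwards from $u$, there are at most $d(u)2^{\ell(r-1)}$ of them whose starting vertex has level $\ell$. Their total weight is at most $d(u)2^{-\ell}\le2^{\ell(u)-\ell}$. With $j=\ell(u)-\ell$, the sum in the lemma is therefore at most
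\[
R\sum_{u:\,d(u)\ge1}e^{2KR\ell(u)}\sum_{j\ge1}\big(2e^{-2KR}\big)^j\le4R\,e^{-2KR}\,\Phi(G).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:contract}
There is an absolute constant $R_0$ such that $\E\,\Phi(G')\le(3/4)^R\,\Phi(G)$ for all $R\ge R_0$ and all graphs $G$.
\end{lemma}

\begin{proof}
Primes refer to $G'$. Let $v$ be a non-isolated vertex of $G'$. Levels cannot increase, so
\begin{equation}\label{eq:crude}
h'(v)\le2R\,\ell(v)+R.
\end{equation}
If $\ell'(v)<\ell(v)$, then $h'(v)\le h(v)-R$. We claim that if $\ell'(v)=\ell(v)$, then
\begin{equation}\label{eq:update}
h'(v)\le h(v)-\Lambda(v)+R\,b(v).
\end{equation}
To see this, take a walk counted in $\psi'(v)$. If all its vertices are low in $G$, then it is counted in $\psi(v)$ and not in $\Lambda(v)$. Otherwise, its initial segment up to the first vertex that is not low in $G$ is counted in $b(v)$. All vertices of the walk have degree at most $D$ in $G'$, so a given segment has at most $D^j$ continuations by $j$ further edges. These continuations have total weight at most $R$ times that of the segment. This proves \eqref{eq:update}.

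Call a non-isolated vertex of $G$ \emph{good} if $b(v)\le1/(KR)$, and \emph{bad} otherwise. By \eqref{eq:crude} and Lemma~\ref{lem:charge}, the bad vertices contribute at most
\[
KR\,e^{KR}\sum_{v:\,d(v)\ge1}e^{2KR\ell(v)}b(v)\le4KR^2e^{-KR}\,\Phi(G)
\]
to $\Phi(G')$. For a good vertex, Lemma~\ref{lem:loss} gives $\Prob(\Lambda(v)<16^{-R})\le13(2/3)^R$. By \eqref{eq:update}, its expected contribution to $\Phi(G')$ is at most
\[
e^{Kh(v)}\Big(e^{-KR}+e\,\E\big[e^{-K\Lambda(v)}\big]\Big)
\le e^{Kh(v)}\Big(e^{-KR}+e^{1-2^R}+13e\,(2/3)^R\Big).
\]
Altogether $\E\,\Phi(G')\le C(2/3)^R\,\Phi(G)$, which gives the claim for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Since $\Delta\ge2$, we have $h(v)\le2R(\log_2\Delta+1)+R\le5R\log_2\Delta$. After increasing $R_0$ if necessary, this gives $\Phi(G)\le n\Delta^{64^R}$. A graph without edges disappears in one round. So if $T(G)>t+1$, then $G_t$ has an edge and $\Phi(G_t)\ge1$. The theorem follows from Lemma~\ref{lem:contract} and Markov's inequality.
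\end{proof}

\subsection{Proof for small degrees}

Here we take a union bound over connected sets, as in the shattering arguments that go back to Beck \cite{Beck}. The scale $\sqrt{\log n}$ also appears for one-bit MIS algorithms on rings \cite{FMRZ}.

\begin{lemma}\label{lem:nomin}
If $G$ has maximum degree at most $\Delta$, then $\Prob(S\cap I=\varnothing)\le2^{-|S|/\Delta}$ for every set $S$ of vertices.
\end{lemma}

\begin{proof}
We use induction on the number $M$ of vertices. The claim is trivial if $S$ is empty. Let $x$ be the smallest vertex of $G$. If $x\in S$, then $S$ meets $I$. Otherwise, a vertex of $S\setminus N(x)$ is a local minimum of $G$ if and only if it is one of $G-x$. Put $\delta_x=|N(x)\cap S|$. Then $\delta_x\le\Delta$ and $\sum_x\delta_x\le\Delta|S|$. As $2^y\le1+y$ on $[0,1]$, the induction hypothesis gives
\[
\Prob(S\cap I=\varnothing)\le\frac1M\sum_{x\notin S}2^{-(|S|-\delta_x)/\Delta}
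\le\frac{2^{-|S|/\Delta}}{M}\sum_{x\notin S}\Big(1+\frac{\delta_x}{\Delta}\Big)\le2^{-|S|/\Delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Suppose that $v$ is a vertex of $G_{2t}$. The component of $v$ loses a vertex in every round. Hence its component in $G_t$ contains a connected set of $t$ vertices. Any such set is the trace of a walk with $2(t-1)$ edges, so $G$ has at most $n\Delta^{2t}$ of them. By Lemma~\ref{lem:nomin}, applied in each of the first $t$ rounds, a given one is contained in $G_t$ with probability at most $2^{-t^2/\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put
\begin{equation}\label{eq:AB}
s=\frac{\log n}{\log\Delta}\ge1,\qquad f_1=\sqrt{\Delta\log n},\qquad f_2=\frac{\log n}{\log(2+s)}.
\end{equation}
Apply Theorem~\ref{thm:tail} with $R=\max\{R_0,\lfloor\log_{64}s\rfloor\}$. Then $\Delta^{64^R}\le n^{C}$ and $R\ge c\log(2+s)$. Therefore $\Prob(T(G)>Cf_2)\le1/n$.

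It remains to treat the case $f_1\le f_2$. Then $\Delta\le\log n$, so $s\ge\log n/\log\log n$. For large $n$ this gives $f_1\le f_2\le2\log n/\log\log n$, and hence $\Delta\le4\log n/(\log\log n)^2$. It follows that $\Delta\log\Delta\le2f_1$. We can therefore choose an integer $t\le Cf_1$ with $t\ge4\Delta\log_2\Delta$ and $t\ge2\sqrt{\Delta\log_2n}$. Proposition~\ref{prop:small} yields
\[
\Prob(T(G)>2t)\le n\,2^{-t^2/(2\Delta)}\le1/n.\qedhere
\]
\end{proof}

\section{Proofs for specific graphs}\label{sec:specific}

\subsection{Proof for the slow graphs}

To slow the algorithm down, we force all local minima into one place. The probability of this is bounded by a block version of the hook formula for trees \cite[Section 5.1.4]{Knuth}. Two sets are \emph{joined} if all edges between them are present.

\begin{lemma}\label{lem:hook}
Suppose that the vertices of a graph are partitioned into nonempty blocks, which are the nodes of a rooted tree, and that every block other than the root is joined to its parent. Let $B^{\downarrow}$ be the union of a block $B$ and its descendants. Then all local minima lie in the root block with probability at least $\prod_B|B|/|B^{\downarrow}|$.
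\end{lemma}

\begin{proof}
Let $E_B$ be the event that the smallest vertex of $B^\downarrow$ lies in $B$. List the blocks so that parents precede their children. The events of the blocks before $B$ are invariant under permutations of the labels within $B^\downarrow$. By symmetry, $\Prob(\bigcap_BE_B)=\prod_B|B|/|B^\downarrow|$. On this intersection, every vertex outside the root block has a smaller neighbor in its parent block.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}(i)]
For $1\le j\le t$, take disjoint cliques $Y_j$ and $H_j$, each of size $n_j=2^{\lfloor(j-1)/m\rfloor}$. Join all the $H_j$ to one another, and join $Y_i$ to $H_j$ if and only if $i\le j$. Let $F_j$ be the graph induced by the cliques of index at most $j$. It has $2\sum_{i\le j}n_i\le4mn_j$ vertices. We take $F=F_t$.

Apply Lemma~\ref{lem:hook} to $F_j$, with root $Y_j$, its child $H_j$, and, if $j>1$, the vertex set of $F_{j-1}$ as the child of $H_j$. With probability at least $(4m)^{-2}$, all local minima lie in $Y_j$. The round then deletes exactly $Y_j\cup H_j$ and leaves $F_{j-1}$. This happens in $t$ successive rounds with probability at least $(4m)^{-2t}$.
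\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}(ii)]
Start from a complete binary tree with $m$ leaves. Replace each node by an independent set of $k$ vertices, called a \emph{stem}, and join the stems of adjacent nodes. To each leaf stem $S$ attach a \emph{gadget}, made of three independent sets
\[
Z,\qquad Y=\{y_1,\dots,y_k\},\qquad H=\{h_1,\dots,h_k\},
\]
where $|Z|=k$. Join $S$ to $Z$, $S$ to $H$, and $Z$ to $Y$. Add the edge $y_ih_j$ if and only if $i\le j$. The resulting graph $F$ has at most $5mk$ vertices and maximum degree at most $3k$.

We delete the gadgets one after the other, spending $k$ rounds on each. In these rounds we require that the only local minimum is $y_k$, then $y_{k-1}$, and so on down to $y_1$. The first round deletes $y_k$, $h_k$ and $Z$, and each later round deletes one pair $y_j,h_j$. The stems are never deleted.

Consider the round in which $y_j$ should be the only local minimum, and let $S$ be the stem of its gadget. We use the following tree of blocks, omitting empty ones.
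\begin{itemize}
\item The root is $\{y_j\}$. Its child is $\{h_j\}$, whose children are $\{y_1,\dots,y_{j-1}\}$ and $S$.
\item The set $\{h_1,\dots,h_{j-1}\}$ is a child of $S$, and so is $Z$ if it is still present.
\item The tree of stems is oriented away from $S$.
\item In every other remaining gadget, $Z$ and $H$ are children of its stem, and $Y$ is the child of $Z$.
\end{itemize}
We bound the factors in Lemma~\ref{lem:hook}. Blocks without children contribute $1$. The blocks $\{y_j\}$ and $\{h_j\}$ contribute at least $1/(5mk)$ each. The sets $Z$ of the other gadgets contribute $1/2$ each. The $1+\log_2m$ stems on the path from $S$ to the original root contribute at least $1/(5m)$ each. Any other stem keeps its original subtree. If it has height $a$, it contributes at least $1/(5\cdot2^a)$, and there are at most $m2^{-a}$ stems of this height. Minus the logarithm of the product is thus at most
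\[
2\log(5mk)+m\log2+(1+\log_2m)\log(5m)+m\sum_{a\ge0}2^{-a}\log(5\cdot2^a)\le C(m+\log k).
\]
Multiplying over the $mk$ rounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
It suffices to find a graph $F$ with at most $n^{2/3}$ vertices and maximum degree at most $\Delta$ such that
\begin{equation}\label{eq:target}
\Prob\big(T(F)\ge cf(n,\Delta)\big)\ge n^{-1/8}.
\end{equation}
Indeed, let $G$ consist of $\lfloor n^{1/3}\rfloor$ disjoint copies of $F$ and of isolated vertices. The copies evolve independently, so for large $n$ they all finish early with probability at most $\exp(-n^{-1/8}\lfloor n^{1/3}\rfloor)\le\exp(-n^{1/6})$. We use the notation of \eqref{eq:AB}.

Suppose first that $\Delta\ge\log^2n$. Apply Proposition~\ref{prop:slow}(i) with
\[
m=\lceil s\rceil,\qquad t=\Big\lfloor\frac{\log n}{16\log(4m)}\Big\rfloor.
\]
Then $t\ge cf_2$ and $(4m)^{-2t}\ge n^{-1/8}$. Moreover, $2^{t/m}\le\Delta^{1/32}$ and $4m\le8\log n\le8\sqrt\Delta$. So $F$ has at most $8\Delta^{17/32}\le\min\{\Delta,n^{2/3}\}$ vertices, and \eqref{eq:target} holds.

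Suppose now that $\Delta<\log^2n$, so that $f_2\le C\log n/\log\log n$. Put
\[
k=\min\Big\{\Big\lfloor\frac\Delta3\Big\rfloor,\ \Big\lfloor\frac{\log n}{(\log\log n)^2}\Big\rfloor\Big\}.
\]
Let $m$ be the largest power of two not exceeding $\delta\sqrt{(\log n)/k}$, for a small absolute constant $\delta>0$. Such a power exists for large $n$. Then
\[
mk\ge\tfrac\delta2\sqrt{k\log n}\ge cf(n,\Delta),\qquad mk(m+\log k)\le(\delta^2+\delta)\log n.
\]
If $\delta$ is small enough, Proposition~\ref{prop:slow}(ii) gives \eqref{eq:target}, with a graph on $O(\log n)$ vertices.
\end{proof}

\subsection{Proof for hyperbolic random graphs}

The expected number of vertices with radius $r<2$ is $O(n^{1-2\alpha})=o(1)$, so we may and do restrict the Poisson process to $r\ge2$. As in \cite{BKL}, we describe a point by a weight and a position,
\[
w=e^{(L-r)/2},\qquad x=\tfrac12e^{L/2}\theta.
\]
The position lies on a circle of length $\Theta(n)$, and $|x-x'|$ denotes distance on this circle. In these coordinates the intensity is
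\begin{equation}\label{eq:intensity}
\Theta(w^{-2\alpha-1})\,\mathrm dx\,\mathrm dw,\qquad 1\le w\le e^{L/2-1}.
\end{equation}

The next lemma collects the geometry that we need. Part (iii) is a form of the domination property of Bl\"asius, Fischbeck, Friedrich and Katzmann \cite{BFFK}; we include a short proof.

\begin{lemma}\label{lem:geo}
Let $u$ and $v$ be vertices.
\begin{enumerate}
\item[(i)] If $u$ and $v$ are adjacent, then $|x_u-x_v|\le Cw_uw_v$.
\item[(ii)] If $w_u,w_v\le\log n$, then $u$ and $v$ are adjacent if and only if $|x_u-x_v|$ is at most a threshold of the form $(1+O(1/n))\,w_uw_v$.
\item[(iii)] If $w_v\ge3w_u$ and $|x_u-x_v|\le w_v/4$, then $N[u]\subseteq N[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi=2e^{-L/2}|x_u-x_v|\in[0,\pi]$ be the angle between the points. By the hyperbolic law of cosines, they are adjacent if and only if
\[
\sin^2(\varphi/2)\le\frac{\cosh L-\cosh(r_u-r_v)}{2\sinh r_u\sinh r_v}.
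\]
The right side is at most $Ce^{-L}(w_uw_v)^2$, which gives (i). Under the assumption of (ii) it equals $(1+O(1/n))e^{-L}(w_uw_v)^2$, which gives (ii).

In (iii) we have $2\le r_v\le r_u-2$ and $\varphi\le e^{-r_v/2}/2$. Represent a point $z$ by $\hat z=(\cosh r_z,\,\mathbf e_z\sinh r_z)$, where $\mathbf e_z\in\mathbb R^2$ is its unit direction. For the bilinear form $\langle(a_0,\mathbf a),(b_0,\mathbf b)\rangle=a_0b_0-\mathbf a\cdot\mathbf b$, the number $\langle\hat z,\hat u\rangle$ is the hyperbolic cosine of the distance from $z$ to $u$. Write
\[
\hat v-\tfrac12\hat u=(g_0,\mathbf g),\qquad A=\tfrac12\sinh r_u,\qquad B=\sinh r_v.
\]
Then $A\ge3B$ and $g_0\le B+e^{-r_v}-A$. Also $|\mathbf g|^2\le(A-B)^2+AB\varphi^2$, so that $|\mathbf g|\le A-B+\frac34B\varphi^2$. Hence
\[
g_0+|\mathbf g|\le e^{-2}+\tfrac3{32}<\tfrac12.
\]
For every $z\in N[u]$ we conclude that
\[
\langle\hat z,\hat v\rangle\le\tfrac12\langle\hat z,\hat u\rangle+(g_0+|\mathbf g|)\cosh r_z\le\cosh L.\qedhere
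\]
\end{proof}

\begin{lemma}\label{lem:typical}
W.h.p.\ there are at most $2n$ vertices, and the following statements hold.
\begin{enumerate}
\item[(i)] Every vertex $v$ has degree at most $C(w_v+\log n)$.
\item[(ii)] Every vertex $v$ with $w_v\ge\log^2n$ has a set $S_v$ of at least $cw_v$ neighbors $u$ with $w_u\le2$ and $N[u]\subseteq N[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a point $v$ to the Poisson process. By \eqref{eq:intensity} and Lemma~\ref{lem:geo}(i), its degree is Poisson with mean $O(w_v)$. The number of vertices with weight at most $2$ and position within $w_v/4$ of $x_v$ is Poisson with mean $\Theta(w_v)$. If $w_v\ge\log^2n$, Lemma~\ref{lem:geo}(iii) applies to all of them. By Poisson tail bounds, $v$ violates (i) or (ii) with probability $O(n^{-2})$, for suitable constants. By the Mecke formula, the expected number of violating vertices is $O(1/n)$. The total number of vertices is Poisson with mean at most $n$.
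\end{proof}

\subsubsection*{Removing the hubs}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:hrg}]
Fix a graph with the properties of Lemma~\ref{lem:typical}, and let $w_v\ge\log^2n$. A vertex $u\in S_v$ is deleted only when a vertex of $N[u]\subseteq N[v]$ joins the independent set. So all of $S_v$ is present as long as $v$ is.

Condition on the history up to a round in which $v$ is present, and on the smallest vertex $u$ of $S_v$ in that round. If $u$ is a local minimum, then $v$ is deleted. Otherwise the smallest vertex of $S_v\cup N(u)$ lies outside $S_v$, where $N(u)$ refers to the current graph. By symmetry, this has probability at most $d(u)/|S_v|\le C/\log n$.

Thus $v$ survives $\lceil3\log n/\log\log n\rceil$ rounds with probability at most $n^{-2}$, for large $n$. After that many rounds, w.h.p.\ all vertices of weight at least $\log^2n$ are gone. The remaining graph has at most $2n$ vertices and maximum degree $O(\log^2n)$. By Theorem~\ref{thm:main}(i), it disappears w.h.p.\ within $O(\log n/\log\log n)$ further rounds.
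\end{proof}

\subsubsection*{Finding a slow subgraph}

We now find the graph of Proposition~\ref{prop:slow}(i), with singleton cliques, by prescribing the weights and distances of its vertices. Induced trees were located in a similar spirit in \cite{MRSS}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:hrg}]
Let $z$ be the vertex of largest weight. By \eqref{eq:intensity}, the expected number of vertices of weight at least $\sqrt n$ is $\Theta(n^{1-\alpha})$, so $w_z\ge\sqrt n$ w.h.p. By Lemma~\ref{lem:typical}(ii), w.h.p.\ $z$ has at least $c\sqrt n$ neighbors. The second largest component has $O((\log n)^{1/(1-\alpha)})$ vertices w.h.p.\ \cite{KM}, so $z\in\mathcal C$ w.h.p.

Condition on $z$, with $w_z\ge\sqrt n$. The other vertices form a Poisson process with intensity \eqref{eq:intensity} on $\{w<w_z\}$. Put
\[
t=\Big\lfloor\frac{\log n}{100\log\log n}\Big\rfloor,\qquad\delta=\frac1{10t},\qquad W=n^{1/8}.
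\]
Choose at least $n^{1/3}/5$ positions, called \emph{sites}, within distance $\sqrt n/8$ of $x_z$ and at least $n^{1/6}$ apart. For a site $a$ and $1\le j\le t$, define the cells
\begin{align*}
\mathcal Y_j&=\{(x,w): x-a\in[4j,4j+\delta],\ w\in[1,1+\delta]\},\\
\mathcal H_j&=\{(x,w): x-a\in[0,\delta],\ w\in[4j+2,4j+2+\delta]\}.
\end{align*}
Take points $y_j\in\mathcal Y_j$ and $h_j\in\mathcal H_j$. By Lemma~\ref{lem:geo}(ii), the $y_j$ are pairwise nonadjacent and the $h_j$ are pairwise adjacent. The positions of $y_i$ and $h_j$ are at a distance in $[4i-\delta,4i+\delta]$, and the product of their weights lies in $[4j+2,4j+3]$. So $y_i$ and $h_j$ are adjacent if and only if $i\le j$. By Lemma~\ref{lem:geo}(iii), all $2t$ points are adjacent to $z$.

By Lemma~\ref{lem:geo}(i), the cells and all possible neighbors of their points lie in a region
\[
Q_a=\{(x,w):|x-a|\le Ctw\}.
\]
Split it into $Q_a^-=Q_a\cap\{w\le W\}$ and $Q_a^+=Q_a\cap\{w>W\}$. For large $n$, the regions $Q_a^-$ contain their cells and are pairwise disjoint. By \eqref{eq:intensity}, $Q_a^-$ has intensity $O(t)$, and $Q_a^+$ has intensity $O(tW^{1-2\alpha})=o(1)$. Call $a$ \emph{clear} if $Q_a^+$ contains no vertex other than $z$. By Markov's inequality, w.h.p.\ at least half of the sites are clear.

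We may draw the labels of all vertices for all rounds in advance. W.h.p.\ the first label $\xi$ of $z$ is at least $1/\log n$. Condition on such a value of $\xi$, and on the vertices of weight above $W$. Call a clear site $a$ \emph{successful} if both of the following hold.
\begin{enumerate}
\item[(a)] The region $Q_a^-$ contains exactly one vertex in each of its $2t$ cells, and no other vertex.
\item[(b)] For each $1\le j\le t$, the vertices $y_j$ and $h_j$ are the smallest and the second smallest among $y_1,h_1,\dots,y_j,h_j$ in round $t+1-j$. Moreover, the first label of $y_t$ is below $\xi$.
\end{enumerate}
Each cell has intensity at least $c\delta^2t^{-3}\ge ct^{-5}$. Hence (a) has probability at least $e^{-Ct}(ct^{-5})^{2t}\ge t^{-11t}$ for large $n$. The minimum of independent uniform labels is independent of their relative order. So given (a), condition (b) has probability at least $\xi/(2t)!\ge t^{-3t}$. A clear site is therefore successful with probability at least $t^{-14t}\ge n^{-0.14}$, independently of the other sites. Since there are at least $n^{1/3}/10$ clear sites, w.h.p.\ one of them is successful.

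At a successful site, the only outside neighbor of the $2t$ vertices is $z$. In the first round $y_t$ is a local minimum, whereas $z$ and the other $2t-1$ vertices are not. Thus $y_t$, $h_t$ and $z$ are deleted, and the remaining $2t-2$ vertices form a component. By (b), every later round deletes exactly one further pair $y_j,h_j$ from it. These vertices belong to $\mathcal C$, so $T(\mathcal C)\ge t$.
\end{proof}

\end{document}
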